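\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Constant principal curvatures]{On hypersurfaces of $\s^n\times\R^m$ and $\h^n\times\R^m$ with constant principal curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify locally the hypersurfaces with constant principal curvatures of $\s^n\times\R^m$ and $\h^n\times\R^m$, for all $n\ge2$ and $m\ge1$. Nothing is assumed about the number of principal curvatures, their multiplicities or the angle function. All these hypersurfaces are isoparametric. We also prove that, in any simply connected symmetric space, a hypersurface with constant principal curvatures extends to a complete one.
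\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected two-sided hypersurface of a Riemannian manifold. There are three classical ways of saying that $M$ looks the same at all of its points:
\begin{enumerate}
\item $M$ is extrinsically locally homogeneous.
\item The principal curvatures of $M$ are constant.
\item $M$ is isoparametric, i.e., locally $M$ and its nearby parallel hypersurfaces have constant mean curvature.
\end{enumerate}
The first condition implies the other two. In a space form, (2) and (3) are equivalent by a theorem of Cartan (see [CR]). In other spaces the Jacobi operator of the normal vector can move with respect to the principal directions, and neither of these two conditions formally implies the other.

Urbano [U] studied the three conditions in $\s^2\times\s^2$. He classified the hypersurfaces satisfying (1) or (3) and obtained partial results on (2). Since then, (3) has been treated in many products of space forms of arbitrary dimension: see de Lima and Pipoli [LP1], [LP2], Tan, Xie and Yan [TXY], Li, Tan and Yao [LTY], and Chen, Liu and Yang [CLY]. In particular, [TXY] classifies the isoparametric hypersurfaces of $\s^n\times\R^m$ and $\h^n\times\R^m$ and shows that they satisfy (2).

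Much less is known when (2) is the hypothesis. In $\s^n\times\R$ and $\h^n\times\R$, the case $n=2$ is contained in the work of Dom\'{\i}nguez-V\'azquez and Manzano [DM]. Chaves and Santos [CS] dealt with at most three different principal curvatures when $n\ne3$, and Manfio, dos Santos, dos Santos and Van der Veken [MSSV] with $n=3$. In Theorem~\ref{te:main} we solve the problem for every $n$, every Euclidean factor and any number of principal curvatures. Writing $\Q^n$ for $\s^n$ or $\h^n$, we prove the following local result:
\begin{quote}
{\it A hypersurface of $\Q^n\times\R^m$ has constant principal curvatures if and only if it is an open subset either of the product of one factor with an isoparametric hypersurface of the other, or of a flat-horospherical hypersurface of $\h^n\times\R^m$. Hence (2) and (3) are equivalent in these spaces.}
\end{quote}
The corresponding question for two curved factors is not settled here.

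The first step is valid in much greater generality. In Theorem~\ref{te:complete} we show that
\begin{quote}
{\it In a simply connected symmetric space, every hypersurface with constant principal curvatures extends to a complete one, and the germs with given principal curvatures form a compact family, up to congruences.}
\end{quote}
So the maximum principle can be used in a local problem. We combine it with an idea of [U, Section 6], which is to examine the critical points of the angle function along the kernel of the shape operator. In section 5 we show that certain functions which are constant along this kernel are necessarily of Morse--Bott type. In section 6 this leads, through an argument in the style of Reeb's sphere theorem, to a reduction to $m=1$. That case is solved by comparing a version of Cartan's identity at the two extrema of the angle function.

\section{Preliminaries}

Let $\Q^n$ have curvature $\e=\pm1$, with $n\ge2$, and let $m\ge1$. We denote by $\pi$ the projection of $T(\Q^n\times\R^m)$ onto $T\Q^n$, and we call a vector \emph{Euclidean} if it lies in $\ker\pi=\R^m$.

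Let $M$ be a connected hypersurface with unit normal field $N$ and shape operator $A=-\bar\nabla N$. We put
\[
\nu=N-\pi N\in\R^m,\qquad u=|\pi N|^2=1-|\nu|^2,\qquad b=\pi N-uN.
\]
The field $b$ is tangent to $M$, and $2u-1$ is the angle function of [U]. Let $P$ be the tangential component of $\pi$. For a unit vector $a\in\R^m$, let $h_a$ be the height function in the direction $a$, and let $\nu_a=\la N,a\ra$ and $T_a=\nabla h_a=a-\nu_aN$. As $\pi$ and $a$ are parallel,
\begin{equation}\label{basic}
\begin{gathered}
\nabla u=-2Ab,\qquad \nabla_Yb=(u-P)AY,\qquad |b|^2=u(1-u),\\
\nabla\nu_a=-AT_a,\qquad \nabla_YT_a=\nu_aAY,\qquad \la b,T_a\ra=-u\nu_a.
\end{gathered}
\end{equation}
In an orthonormal basis $\{e_i\}$ with $Ae_i=\lambda_ie_i$ we write $A_{ijk}=\la(\nabla_{e_k}A)e_i,e_j\ra$. Further indices denote further covariant derivatives. The Gauss and Codazzi equations are
\begin{equation}\label{GC}
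\begin{gathered}
K_{ij}=\lambda_i\lambda_j+\e q_{ij},\qquad q_{ij}=|\pi e_i\wedge\pi e_j|^2=P_{ii}P_{jj}-P_{ij}^2,\\
A_{ijk}-A_{ikj}=c_{ijk}:=\e(b_kP_{ij}-b_jP_{ik}).
\end{gathered}
\end{equation}

From now on the principal curvatures are constant. Then $M$ has constant mean curvature and is real analytic. We denote by $\K$ the bundle $\ker A$ and by $\K^\perp$ its complement in $TM$. As $A_{ijk}=0$ when $\lambda_i=\lambda_j$, \eqref{GC} gives
\begin{equation}\label{multiple}
\la b,Z\ra\,|\pi Y|^2=\la b,Y\ra\la PY,Z\ra\quad\text{if $Y,Z$ lie in the same eigenspace.}
\end{equation}
The next lemma adapts the usual proof of Cartan's identity.

\begin{lemma}\label{le:cartan}
Suppose that at a point $c_{ijk}=\beta_k\delta_{ij}-\beta_j\delta_{ik}$ for some vector $\beta$. For $\lambda_i\ne\lambda_j$ define
\[
G_{ij}=K_{ij}+\frac{c_{iijj}-c_{jjii}}{\lambda_i-\lambda_j}+\frac{2(\beta_i^2+\beta_j^2)}{(\lambda_i-\lambda_j)^2}.
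\]
Then, at this point and for every $i$,
\begin{equation}\label{cartan}
\sum_{\lambda_j\ne\lambda_i}\frac{G_{ij}}{\lambda_i-\lambda_j}=0,\qquad
\sum_{\lambda_j\ne\lambda_i}\frac{G_{ij}}{(\lambda_i-\lambda_j)^2}\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The Codazzi equation and the Ricci identity give
\[
A_{iijj}-A_{jjii}=(\lambda_i-\lambda_j)K_{ij}+c_{iijj}-c_{jjii}.
\]
Differentiating $Ae_i=\lambda_ie_i$ twice along a geodesic, we get
\[
A_{iijj}=-2\sum_{\lambda_k\ne\lambda_i}\frac{A_{ikj}^2}{\lambda_i-\lambda_k}.
\]
If $\lambda_k=\lambda_j$, then $A_{ikj}=-\beta_i\delta_{jk}$. If $\lambda_i,\lambda_j,\lambda_k$ are different, then $A_{ijk}$ is symmetric in its indices. Therefore
\[
G_{ij}=2\sum_{\lambda_k\ne\lambda_i,\lambda_j}\frac{A_{ijk}^2}{(\lambda_i-\lambda_k)(\lambda_j-\lambda_k)}.
\]
After symmetrizing in $j$ and $k$, the first sum in \eqref{cartan} vanishes and the second becomes $\sum A_{ijk}^2(\lambda_i-\lambda_j)^{-2}(\lambda_i-\lambda_k)^{-2}$.
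\end{proof}

\begin{lemma}\label{le:u=0}
Let $p$ be a point with $u(p)=0$.
\begin{enumerate}
\item If $\e=-1$ or $A$ is semidefinite, then $\K_p\subset\R^m$ or $\K_p\supset T\Q^n$.
\item If $\e=1$ and $A$ is definite, then $M$ is umbilical.
\end{enumerate}
\end{lemma}

\begin{proof}
At $p$ we have $b=0$ and $\nabla b=-PA$. So Lemma~\ref{le:cartan} applies with $\beta=0$, $c_{iijj}=-\e\lambda_jq_{ij}$ and
\[
G_{ij}=\lambda_i\lambda_j+2\e q_{ij}.
\]
Under either hypothesis of (1), \eqref{cartan} with $\lambda_i=0$ shows that $q_{ij}=0$ whenever $e_i\in\K$ and $e_j\in\K^\perp$. If $\pi\K_p$ and $\pi\K_p^\perp$ were both non-zero, all the vectors $\pi e_i$ would be collinear. This is impossible because they span $T\Q^n$, and (1) follows. In (2) all the $G_{ij}$ are positive, and we apply \eqref{cartan} to the largest principal curvature.
\end{proof}

\section{Examples}

\subsection{Cylinders}
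If $M_1\subset\Q^n$ and $M_2\subset\R^m$ are complete isoparametric hypersurfaces, then $M_1\times\R^m$ and $\Q^n\times M_2$ are isoparametric and have constant principal curvatures. They satisfy $u=1$ and $u=0$ respectively. Recall from [CR] that $M_2$ is a hyperplane, a sphere or a spherical cylinder, and that $M_1$ is homogeneous when $\e=-1$.

\subsection{Flat-horospherical hypersurfaces}
These examples appear in [LP2] and [TXY]. Let $\psi$ be a Busemann function of $\h^n$, so that $|\nabla\psi|=1$ and $\nabla^2\psi=\la\,,\ra-d\psi^2$. For a unit vector $a\in\R^m$ and $\tau\in(0,1)$ let
\[
M_\tau=\{\tau\psi+\sqrt{1-\tau^2}\,h_a=0\}\subset\h^n\times\R^m.
\]
Its principal curvatures are $\pm\tau$ (according to the orientation), with multiplicity $n-1$, and $0$, with multiplicity $m$. It is an orbit of the group generated by the parabolic translations preserving $\psi$, the translations of $a^\perp$, and the transvections along a gradient line of $\psi$ composed with suitable translations along $a$. So it is homogeneous and isoparametric.

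\section{Completeness and limits}

\begin{theorem}\label{te:complete}
Let $\bar M^{d+1}$, $d\ge2$, be a simply connected Riemannian symmetric space, let $o\in\bar M$ and fix numbers $\lambda_1,\dots,\lambda_d$.
\begin{enumerate}
\item Every sequence of germs at $o$ of hypersurfaces with these constant principal curvatures has a subsequence which extends to graphs over a fixed ball and converges smoothly there.
\item Every connected hypersurface with constant principal curvatures is contained in a complete immersed one with the same principal curvatures.
\end{enumerate}
\end{theorem}

\begin{proof}
We first bound all the derivatives of $A$. Let $\mathcal A_k$ be the space of universal linear combinations of contractions of tensor products of the metric, of $A,\nabla A,\dots,\nabla^kA$, and of the restrictions to $TM$ of $\bar R$, $\bar R(\cdot,\cdot,\cdot,N)$ and $\bar R(\cdot,N,N,\cdot)$. As $\bar R$ is parallel, the derivatives of the last three tensors belong to $\mathcal A_0$. As the mean curvature is constant, Simons' identity gives $\Delta A\in\mathcal A_0$. Commuting derivatives, we get $\Delta\nabla^kA\in\mathcal A_k$, and therefore $\Delta\mathcal A_{k-1}\subset\mathcal A_k$. Now $|A|^2$ is constant and
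\[
|\nabla^{k+1}A|^2=\tfrac12\Delta|\nabla^kA|^2-\la\Delta\nabla^kA,\nabla^kA\ra.
\]
By induction, $|\nabla^{k+1}A|^2\in\mathcal A_k$ for all $k\ge0$. So each $|\nabla^kA|$ is bounded by a constant depending only on $k$, $\bar M$ and the $\lambda_i$.

In (1) we may suppose that the normals at $o$ converge. In normal coordinates adapted to their limit, the germs are graphs of analytic functions $\varphi_j(x_1,\dots,x_d)$, and we may suppose that their $d$-jets at $0$ converge. We choose the axes along the principal directions of the limit jet. All the $\varphi_j$ solve the analytic second order system $\mu(A)=0$, where $\mu$ is the monic polynomial having the different $\lambda_i$ as simple roots. At the limit jet, the diagonal entries of the linearized system have principal parts $\mu'(\lambda_i)\partial_i^2$.

A homogeneous polynomial of degree $d+1$ in $d$ variables which is annihilated by every $\partial_i^2$ is zero. Hence, near the limit jet, the system differentiated $d-1$ times can be solved for the highest derivatives:
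\[
D^{d+1}\varphi_j=\Lambda(x,\varphi_j,D\varphi_j,\dots,D^d\varphi_j),
\]
with $\Lambda$ analytic and independent of $j$. On each complex line through $0$ this is a system of ordinary differential equations for the $d$-jet. So, for large $j$, the $\varphi_j$ extend holomorphically to a fixed ball with a uniform bound. This proves (1).

By (1) and homogeneity, every germ extends to an intrinsic ball of uniform radius. Therefore the maximal analytic continuation of a germ is complete, which proves (2).
\end{proof}

\begin{remark}
Theorem~\ref{te:complete} allows one to replace compactness by a passage to the limit. For instance, in the last corollary of [U] compactness serves only to find the extrema of the angle function, and so that result holds locally.
\end{remark}

We return to $\Q^n\times\R^m$. \emph{In the rest of the paper, except in Theorem~\ref{te:main} and Corollary~\ref{co:equiv}, $M$ is complete.} Let $\mathcal G$ be the group generated by the isometries of $\Q^n$ and the translations of $\R^m$. It does not change $\nu$. A \emph{limit} of $M$ is a complete connected hypersurface with constant principal curvatures, one of whose germs is a limit of germs of hypersurfaces $g_j(M)$, $g_j\in\mathcal G$. By Theorem~\ref{te:complete} and connectedness, all its germs are then of this kind. Clearly $M$ is one of its limits, and a limit of a limit is a limit.

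Let $\M$ be the set of all points of all limits of $M$. Modulo $\mathcal G$, every sequence in $\M$ has a subsequence converging smoothly to a point of $\M$. In particular $u$ attains its extrema on $\M$.

\section{The kernel of the shape operator}

Fix a unit vector $(\omega,w)\in\R\times\R^m$ with $\omega\ge0$. On the set $\{u>0\}$ we define
\[
r=\sqrt u,\qquad \eta=\pi N/r,\qquad V=\omega\eta+w,\qquad f=\la V,N\ra=\omega r+\la w,\nu\ra,
\]
and we let $\Pi$ be the orthogonal projection onto $T\Q^n\cap\eta^\perp\subset TM$. If $\omega=0$ we work on the whole of $M$ and omit all the terms containing $\omega$. As $\nabla f=-A(V-fN)$, we have
\[
D:=\{p\,|\,V_p\in\K\}=\{f=0,\ df=0\}.
\]
Let $W$ be the orthogonal projection of $V$ onto $\K$, and $B$ the inverse of $A$ on $\K^\perp$. Then
\begin{equation}\label{VW}
V-W=fN-B\nabla f.
\end{equation}
Along curves tangent to $\K$ the fields $N$ and $V$ are parallel. So the flow $\phi_t$ of $W$ is complete and preserves $\nu$, $f$ and $D$. For $p\in D$ the curve $\gamma(t)=\phi_t(p)$ is an ambient geodesic with velocity $V$.

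Let $H$ be the Hessian operator of $f$. For $v\in T_pM$ put $Y=d\phi_t(v)$ and $U=AY$. Since $f\circ\phi_t=f$,
\begin{equation}\label{conserved}
\la HY_1,Y_2\ra\ \text{is constant along $\gamma$ for any two such fields.}
\end{equation}
Also $Y'=\bar\nabla_YW$ and $U'=-\bar R(V,Y)N$. Using \eqref{VW}, these equations become
\begin{equation}\label{var}
Y'=-\frac{\omega}{r}\,\Pi U+BHY,\qquad U'=\e\,\omega r\,\Pi Y.
\end{equation}

The following lemma expresses that, as $M$ has bounded geometry, the trajectories of $W$ near $\gamma$ cannot drift away from it in directions transversal to $M$.

\begin{lemma}\label{le:bott}
If $\omega=0$ or $\e=1$, then near each of its points $D$ is a submanifold with tangent space $\ker H$.
\end{lemma}

\begin{proof}
We work in the unit tangent bundle of $\Q^n\times\R^m$, removing the Euclidean vectors if $\omega\ne0$. We split its tangent vectors into horizontal and vertical parts, and consider the canonical $2$-form
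\[
\Omega\big((Y_1,Z_1),(Y_2,Z_2)\big)=\la Z_1,Y_2\ra-\la Z_2,Y_1\ra.
\]
Let $\Phi_t$ be the flow which transports $\xi$ in parallel along the geodesic with velocity $\omega\,\pi\xi/|\pi\xi|+w$. It is the Hamiltonian flow of $\omega|\pi\xi|+\la w,\xi\ra$, so it preserves $\Omega$. By hypothesis there is $L>0$ such that $\Phi_L$ is induced by a translation of $\R^m$.

The normal field is an immersion $\Psi$ of $M$ into this bundle, with $d\Psi(Y)=(Y,-AY)$ and $\Psi^*\Omega=0$. The generator of $\Phi_t$ along $\Psi$ is $d\Psi(W)+(V-W,0)$.

Let $p\in D$ and let $c(s)$ be a curve in $M$ with $c(0)=p$ and
\[
df_{c(s)}=s^j\alpha+O(s^{j+1}),\qquad j\ge2,\quad \alpha\in T_p^*M.
\]
We claim that $\alpha$ vanishes on $\ker H$. Define $\Gamma(s,t)=\Phi_{-t}\Psi\phi_t(c(s))$, and let $\alpha_t\in\K^\perp$ be the vector dual to $\alpha\circ d\phi_t^{-1}$. As $f\circ\phi_t=f$ and $f(c(s))=O(s^{j+1})$, \eqref{VW} gives
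\[
\partial_t\Gamma=s^j\,d\Phi_{-t}(B\alpha_t,0)+O(s^{j+1}).
\]
Hence, in a chart around $\Psi(p)$,
\begin{equation}\label{jet}
\begin{gathered}
\Gamma(s,t)=\Gamma(s,0)+s^j\zeta(t)+O(s^{j+1}),\\
\zeta(0)=0,\qquad\zeta'=d\Phi_{-t}(B\alpha_t,0).
\end{gathered}
\end{equation}
Let $v\in\ker H$. Applying \eqref{jet} with $j=2$ to a curve tangent to $v$, we see that $d\Phi_{-t}\,d\Psi\, d\phi_t(v)=d\Psi(v)$. Therefore, for the original curve,
\[
\Omega(d\Psi(v),\zeta')=-\la A\,d\phi_t(v),B\alpha_t\ra=-\alpha(v),
\]
and so $\Omega(d\Psi(v),\zeta(t))=-t\alpha(v)$.

Now take $t\in L\mathbb Z$. Then $\Gamma(\cdot,t)$ is the normal field along a curve of a translate $M_t$ of $M$, which passes through $p$ with normal $N_p$. By Theorem~\ref{te:complete}, near this point the $M_t$ are graphs over $T_pM$ whose derivatives are bounded independently of $t$. Let $\Psi_t$ be their normal fields in these graph coordinates, and write $\Gamma(s,t)=\Psi_t(x_t(s))$. By \eqref{jet}, the $(j-1)$-jet of $x_t$ at $0$ is independent of $t$. The chain rule then shows that $\zeta(t)$ stays at bounded distance from $\im d\Psi_t$. This subspace is isotropic for $\Omega$ and contains $d\Psi(v)$. So $t\alpha(v)$ is bounded, and the claim follows.

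By the Morse lemma with parameters, there are analytic coordinates $(x,z)$ centered at $p$ such that $f=g(x)+Q(z)$. Here $Q$ is a non-degenerate quadratic form, $g$ vanishes to order at least $3$, and $\ker H$ is the $x$-space. Suppose that $g\not\equiv0$, and let $g_l$ be its first non-zero homogeneous term. If $dg_l(x_0)\ne0$, the curve $c(s)=(sx_0,0)$ contradicts the claim with $j=l-1$. So $g\equiv0$ and $D=\{z=0\}$.
\end{proof}

\begin{corollary}\label{co:split}
If $\K$ contains a Euclidean unit vector $a$ at one point, then $M=M'\times\R a$, where $M'$ is a complete hypersurface of $\Q^n\times\R^{m-1}$ with constant principal curvatures.
\end{corollary}

\begin{proof}
Take $(\omega,w)=(0,a)$, so that $f=\nu_a$. By \eqref{var}, $U$ is parallel, and so $\la Y,U\ra=\la BU,U\ra$ is bounded. Its derivative is the constant $\la HY,Y\ra$. Hence $H=0$ on $D$, and Lemma~\ref{le:bott} says that $D$ is open. As $D$ is also closed, $\nu_a\equiv0$, that is, $a$ is everywhere tangent to $M$.
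\end{proof}

\begin{lemma}\label{le:reeb}
Suppose that $A$ has rank at least $2$, and that $\nabla^2\nu_a$ is definite on $\K^\perp$ at every critical point of $\nu_a$ in $\M$. Then $M$ lies within bounded distance of one connected component $\Sigma$ of the critical set of $\nu_a$, and $\Sigma$ is an integral manifold of $\K$.

If moreover some height function is constant on $\Sigma$, then $A$ is semidefinite and $u$ vanishes at some point of $\M$.
\end{lemma}

\begin{proof}
The section $\nabla\nu_a$ of $\K^\perp$ is transversal to zero. So the critical set is a submanifold of codimension at least $2$ with tangent space $\K$, and each of its components consists of local maxima or of local minima.

By compactness there are $\delta,c>0$ such that $|\nabla^2\nu_a(Y,Y)|\ge c|Y|^2$ for $Y\in\K^\perp$, wherever $|\nabla\nu_a|\le\delta$. Along a unit speed gradient line, $|\nabla\nu_a|$ is therefore monotone, with slope at least $c$ in absolute value, on each interval where it is less than $\delta$. Such an interval can only be initial or final. So the length of the line is at most $2\delta/c+2/\delta$, and the line ends on a component of local maxima. The basins of these components are open and disjoint, and they cover the connected set of regular points. Hence there is only one basin, and the first assertion follows.

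If $h_{a'}$ is constant on $\Sigma$, it is bounded on $M$. From a maximizing sequence we obtain a point of $\M$ where $h_{a'}$ has a local maximum. There $N=\pm a'$ and $\nabla^2h_{a'}=\pm A\le0$.
\end{proof}

\section{Hypersurfaces with constant principal curvatures}

We can now state the classification.

\begin{theorem}\label{te:main}
Let $M$ be a connected two-sided hypersurface of $\Q^n\times\R^m$, with $n\ge2$ and $m\ge1$. Then $M$ has constant principal curvatures if and only if its image is congruent to an open subset of one of the following:
\begin{enumerate}
\item $M_1\times\R^m$, where $M_1$ is an isoparametric hypersurface of $\Q^n$;
\item $\Q^n\times M_2$, where $M_2$ is a hyperplane, a sphere or a spherical cylinder of $\R^m$;
\item $M_\tau\subset\h^n\times\R^m$, for some $\tau\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:equiv}
A connected two-sided hypersurface of $\Q^n\times\R^m$ has constant principal curvatures if and only if it is isoparametric. In that case it is locally homogeneous, unless it is an open subset of a cylinder over an inhomogeneous isoparametric hypersurface of $\s^n$.
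\end{corollary}

The corollary follows from the theorem, section 3 and the fact, proved in [TXY], that the isoparametric hypersurfaces of $\Q^n\times\R^m$ have constant principal curvatures. We will deduce the theorem from three particular cases.

\subsection{The field $b$ is orthogonal to the kernel}

\begin{proposition}\label{pr:perp}
If $b\in\K^\perp$ everywhere, then $u\equiv0$ or $u\equiv1$. In particular, no hypersurface of $\Q^n\times\R^m$ with constant principal curvatures has invertible shape operator.
\end{proposition}

\begin{proof}
If $u$ is constant, then $Ab=0$, and so $b=0$. Hence either $u=0$ and $\K\supset T\Q^n$, or $u=1$ and $\K\supset\R^m$. So it suffices to prove that $u$ is constant. Take a counterexample $M$ with $m\ge1$ as small as possible.

Let $\lambda$ be the least absolute value of a non-zero principal curvature, and let $\theta=\arcsin\sqrt u$. By \eqref{basic}, $|\nabla\theta|\ge\lambda$ on the dense set $\{0<u<1\}$. Following gradient lines of $\theta$, we obtain two consequences. First, there is $p\in M$ with $u(p)=0$ at which $\nabla^2u=2APA$ is not zero. Second, for small $\delta$ the oscillation of $\theta$ on every ball of radius $\delta$ is at least $\lambda\delta$.

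So every limit of $M$ is again a counterexample. By Corollary~\ref{co:split} and the choice of $m$, the kernel contains no non-zero Euclidean vector at any point of $\M$. (If $m=1$, a splitting would give $u\equiv1$.)

Fix a unit vector $a\in\R^m$. At a critical point of $\nu_a$ in $\M$ we have $T_a\in\K$, and hence $0=\la b,T_a\ra=-u\nu_a$. So $T_a$ is Euclidean, and it must vanish. Thus $N=\pm a$ and $\nabla^2\nu_a=\mp A^2$. In particular $h_a$ is locally constant on the critical set. By Lemma~\ref{le:reeb}, $A$ is semidefinite; this is trivial if its rank is $1$.

As $PA\ne0$ at $p$, the space $\K_p$ does not contain $T\Q^n$. Lemma~\ref{le:u=0},(1) now gives $\K=0$. So $A$ is definite, $\Sigma$ is a point and $M$ is compact.

We claim that $M$ is umbilical. For $\e=1$ this is Lemma~\ref{le:u=0},(2). For $\e=-1$ we use two known results. A compact locally convex hypersurface of dimension at least $2$ in a Hadamard manifold is embedded and bounds a convex body [A]. By Alexandrov reflection, a compact embedded hypersurface of $\h^n\times\R^m$ with constant mean curvature is invariant under the group $O(n)\times O(m)$ fixing some point $o$ [HH].

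Take a plane through $o$ which is the product of a line of each factor. It meets $M$ in a closed convex curve around $o$. Along this curve, the symmetry under $O(n-1)\times O(m-1)$ shows that $A$ is scalar on its tangent line and on the orthogonal complement of the plane in each factor. These scalars are continuous, hence constant. Where the curve meets the factor $\R^m$ through $o$, the isotropy group contains $O(n)$, and so the scalar of the curve equals that of the first factor. If $m\ge2$, the same argument applies to the second factor. This proves the claim.

Finally, at a point with $0<u<1$, \eqref{multiple} fails for $Z=b$ and $0\ne Y\in T\Q^n\cap N^\perp$. This is a contradiction.
\end{proof}

\subsection{The kernel has dimension one and $m\ge2$}

\begin{proposition}\label{pr:m2}
If $\dim\K=1$, then $m=1$.
\end{proposition}

\begin{proof}
Suppose that $m\ge2$. The kernel is not Euclidean at any point of $\M$. Otherwise Corollary~\ref{co:split} would give a hypersurface of $\Q^n\times\R^{m-1}$ with invertible shape operator, against Proposition~\ref{pr:perp}. Since $n\ge2$, Lemma~\ref{le:u=0},(1) shows that
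\begin{equation}\label{positive}
u>0\ \text{on $\M$, if $\e=-1$ or $A$ is semidefinite.}
\end{equation}

We use the notation of section 5, with $\omega>0$. Along a geodesic $\gamma\subset D$ we have $\K=\R V$ and a parallel orthogonal decomposition
\[
\K^\perp=\im\Pi\oplus F,\qquad F=(\R\eta\oplus\R^m)\cap\{N,V\}^\perp,\qquad\dim F=m-1.
\]
Identify $\R\eta\oplus\R^m$ with $\R\times\R^m$, and consider the map $\hat N=(r,\nu)$ into $\s^m$. Then $f=\la(\omega,w),\hat N\ra$. At a point $p\in D$ we have $d\hat N(Y)=-U_F$, where $U_F$ is the component of $U=AY$ in $F$. Hence, for $z=\alpha\hat N(p)+\beta(\omega,w)$, the function $\la z,\hat N\ra$ is critical at $p$ and
\begin{equation}\label{hess}
\nabla^2\la z,\hat N\ra(Y,Y)=-\alpha|U_F|^2+\beta\la HY,Y\ra.
\end{equation}
If such a vector is Euclidean, $z=(0,a)$, then $\alpha=\nu_a(p)\ne0$ and $\beta=-r\alpha/\omega$. So
\begin{equation}\label{hessnu}
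\nabla^2\nu_a(Y,Y)=-\nu_a\Big(|U_F|^2+\frac r\omega\la HY,Y\ra\Big).
\end{equation}

{\it First case: $\e=-1$.} Let $p\in\M$ be a minimum of $u$. Then $u(p)>0$ by \eqref{positive}, and $u(p)<1$ because $\nu\not\equiv0$. At $p$ we have $Ab=0$. Choose $(\omega,w)$ so that $V_p=b/|b|$; then $\omega=\sqrt{1-u(p)}$ and $(1,0)=r\hat N+\omega(\omega,w)$. All the points of $\gamma$ are minima of $r$. So \eqref{hess} gives $\omega\la HY,Y\ra\ge r|U_F|^2$ along $\gamma$.

As $BU$ is the component of $Y$ in $\K^\perp$, \eqref{var} yields
\[
B'=-\frac\omega r\,\Pi+BHB+\omega r\,B\Pi B.
\]
For a parallel unit field $q\in F$ we get $\la Bq,q\ra'\ge r/\omega>0$. This is impossible, since $r$ is constant along $\gamma$ and $B$ is bounded.

{\it Second case: $\e=1$.} We first prove that at every point of $D$, in any limit of $M$,
\begin{equation}\label{onto}
\{U_F\,|\,Y\in\ker H\}=F.
\end{equation}
Suppose that $BHY=q\in F$ at $t=0$, and extend $q$ in parallel along $\gamma$. For any other field $Y_2$ as in section 5, $\la HY,Y_2\ra=\la q,U_2\ra$ at $t=0$. Both sides are constant, by \eqref{conserved} and \eqref{var}. So $BHY=q$ for all $t$, and \eqref{var} becomes
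\[
(\Pi Y)'=-\frac\omega r\,\Pi U,\qquad(\Pi U)'=\omega r\,\Pi Y,\qquad U_F'=0,\qquad Y_F'=q.
\]
Thus $U$ is bounded. Then $Y_F=(BU)_F$ is bounded too, and $q=0$. So the image of the symmetric operator $BHB$ of $\K^\perp$ meets $F$ trivially. Taking orthogonal complements, we obtain $\ker(BHB)+\im\Pi=\K^\perp$, which is \eqref{onto}.

By Lemma~\ref{le:bott} and \eqref{onto}, $\hat N$ is a submersion of $D$ into the great sphere $\s^m\cap(\omega,w)^\perp$, whose dimension is $m-1\ge1$. A linear function on such a sphere has no positive local minimum. Hence $r$ has no local minimum on $D$.

Call a point of $D$ \emph{good} if $H$ is positive definite on $B(\im\Pi)$. By \eqref{onto}, this means that $H\ge0$ and $H$ has rank $n-1$. By Lemma~\ref{le:bott} the rank of $H$, and hence its signature, is locally constant on $D$. We claim that all the points of $D$ are good, in every limit of $M$.

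Otherwise, keeping $(\omega,w)$ fixed, take a convergent sequence of bad points $p_j\in\M$ along which $r$ tends to its infimum over all the bad points. If the infimum is positive, the limit is a bad point. The nearby points of $D$ are also bad, and so it is a local minimum of $r$ on $D$, which is impossible.

If the infimum is zero, let $(0,a_j)$ be the unit vector in the direction of $\hat N(p_j)-(r(p_j)/\omega)(\omega,w)$. Then $a_j\to a$, where $N=a$ at the limit point, and there $\nabla^2\nu_a=-A^2$. So, for large $j$, $\nu_{a_j}(p_j)>0$ and $\nabla^2\nu_{a_j}$ is negative definite on $\K^\perp$ at $p_j$. By \eqref{hessnu} the point $p_j$ is good. This contradiction proves the claim.

Now fix a unit vector $a\in\R^m$. Let $p\in\M$ be a critical point of $\nu_a$, and $e$ a unit vector of $\K_p$. Then $a$ is a linear combination of $N$ and $e$, and $\pi e\ne0$. There are two possibilities.

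If $u(p)>0$, then $\pi e$ is proportional to $\pi N$. So $\pm e=V_p$ for some $(\omega,w)$ with $\omega>0$. By the claim and \eqref{hessnu}, $\nabla^2\nu_a$ is definite on $\K^\perp$. The integral curve of $\K$ through $p$ is the geodesic $\gamma$.

If $u(p)=0$, then $N=\pm a$ and $\nabla^2\nu_a=\mp A^2$. Along the integral curve of $\K$ through $p$ we have $b=0$, and \eqref{GC} gives $A\nabla_ee=-(\nabla_eA)e=0$. So this curve is again an ambient geodesic.

Therefore Lemma~\ref{le:reeb} applies, as $A$ has rank $n+m-2\ge2$, and $\Sigma$ is an ambient geodesic. Since $m\ge2$, some height function is constant on $\Sigma$. So $A$ is semidefinite and $u$ vanishes somewhere on $\M$, which contradicts \eqref{positive}.
\end{proof}

\subsection{The kernel has dimension one and $m=1$}

\begin{proposition}\label{pr:m1}
If $m=1$, $\dim\K=1$ and $\nu\not\equiv0$, then $\e=-1$ and $M$ is congruent to some $M_\tau$.
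\end{proposition}

\begin{proof}
We regard $\nu$ as a real function and write $T$ for $T_a$. Put
\[
y=\nu^2,\qquad x_i=\la T,e_i\ra^2,\qquad\text{so that}\quad \sum_{i=1}^nx_i=1-y.
\]
Here $b=-\nu T$ and $P=I-T\otimes T$. So Lemma~\ref{le:cartan} applies at every point, with $\beta=-\e\nu T$. By \eqref{basic}, $c_{iijj}=\e\lambda_j(x_j-y)$ for $i\ne j$, and therefore
\begin{equation}\label{G}
G_{ij}=\lambda_i\lambda_j+\e(1+y-x_i-x_j)-\e\,\frac{\lambda_ix_i-\lambda_jx_j}{\lambda_i-\lambda_j}+\frac{2y(x_i+x_j)}{(\lambda_i-\lambda_j)^2}.
\end{equation}
From \eqref{basic} and \eqref{GC} we also get
\begin{equation}\label{nujj}
\nabla^2\nu(e_j,e_j)=-\nu\big(\lambda_j^2+\e(1-y-x_j)\big).
\end{equation}
By \eqref{GC}, $\beta$ is orthogonal to every eigenspace of dimension at least $2$. Hence, where $\nu\ne0$, so are $T$ and $\nabla\nu$.

Let $\lambda_1=0$. Let $p\in\M$ be a point where $y$ attains its maximum $y_0>0$, and put $\tau=\sqrt{1-y_0}$. At $p$ we have $AT=0$, that is, $x_1=\tau^2$ and $x_j=0$ for $j\ge2$. So
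\begin{equation}\label{Gp}
G_{1j}(p)=2y_0\Big(\e+\frac{\tau^2}{\lambda_j^2}\Big),\qquad G_{ij}(p)=\lambda_i\lambda_j+\e(1+y_0),\qquad i,j\ge2.
\end{equation}

{\it First case: $\e=1$.} If some $\lambda_j$ were multiple, then $\nabla^2\nu(e_j,e_j)=0$ at $p$, against \eqref{nujj}. So all the principal curvatures are simple. Also by \eqref{nujj}, $y$ has no positive local minimum. Hence there is $p'\in\M$ with $y(p')=0$. Define the constants
\[
s_i=\sum_{j\ne i}\frac1{\lambda_i-\lambda_j},\qquad \rho_i=\sum_{j\ne i}\frac1{(\lambda_i-\lambda_j)^2}.
\]
Multiplying the identity in \eqref{cartan} by $\lambda_i$ and adding, we get $\sum_{i<j}G_{ij}=0$. By \eqref{G} this says that, on the whole of $\M$,
\[
\sum_{i<j}\lambda_i\lambda_j+\binom n2(1+y)-(n-1)(1-y)-\sum_i\lambda_is_ix_i+2y\sum_i\rho_ix_i=0.
\]
Comparing this equation at $p$ and at $p'$, we obtain
\begin{equation}\label{compare}
\sum_i\lambda_is_i\,x_i(p')=-\Big(\binom n2+n-1\Big)y_0-2y_0\tau^2\rho_1.
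\end{equation}
On the other hand, by \eqref{Gp}, the identity in \eqref{cartan} at $p$ reads, for $i\ge2$,
\[
(\lambda_i^2+1+y_0)\,\lambda_is_i=(n-1)\lambda_i^2+\tau^2-\frac{2y_0\tau^2}{\lambda_i^2}.
\]
As $\lambda_i^{-2}\le\rho_1$, it follows that $\lambda_is_i\ge-2y_0\tau^2\rho_1$. This is also true for $i=1$. Since the $x_i(p')$ are non-negative with sum $1$, we have contradicted \eqref{compare}.

{\it Second case: $\e=-1$.} As $p$ is a maximum of $y$, \eqref{nujj} gives $\lambda_j^2\ge\tau^2$ for $j\ge2$. So $G_{1j}(p)\le0$, and the inequality in \eqref{cartan} forces $\lambda_j^2=\tau^2$ for all $j\ge2$. In particular $0<\tau<1$ and $G_{1j}(p)=0$. If $\lambda_i=\tau$ and $\lambda_j=-\tau$, then $G_{ij}(p)<0$. So, by the identity in \eqref{cartan}, only one sign occurs. We may suppose that $\lambda_2=\dots=\lambda_n=\tau$.

We claim that $AT=0$ on $M$. If $n\ge3$, the eigenvalue $\tau$ is multiple, and so $T\in\K$ on the dense set $\{\nu\ne0\}$. If $n=2$, then $G_{12}\equiv0$, and \eqref{G} gives $x_2=2y(y-y_0)/\tau^2\le0$, so that $x_2=0$.

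Hence $\nu$ is constant, $u=\tau^2$, and the integral curves of $T$ are ambient geodesics. The intersection of $M$ with a slice $\h^n\times\{t\}$ has unit normal $\eta=\pi N/\tau$ and its shape operator is the identity. So its components are horospheres. Thus $M$ is swept out by the geodesics leaving a horosphere with velocity $T/\tau=\tau a-\nu\eta$, and it is congruent to $M_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
By section 3, the hypersurfaces in the list have constant principal curvatures. For the converse, Theorem~\ref{te:complete} allows us to suppose that $M$ is complete. We use induction on $m$, starting from $m=0$, where $M$ is isoparametric in $\Q^n$ by Cartan's theorem.

If $\K$ contains a non-zero Euclidean vector at some point, then $M=M'\times\R$ by Corollary~\ref{co:split}. The list is stable under products with $\R$, and so the induction hypothesis gives the result.

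Suppose that $\K$ contains no such vector at any point. In particular $\nu\not\equiv0$. If $b\in\K^\perp$ everywhere, Proposition~\ref{pr:perp} gives $u\equiv0$. Then $M=\Q^n\times M_2$, where $M_2\subset\R^m$ has constant principal curvatures, and we obtain (2).

Otherwise there are a point $p$ and $Z\in\K_p$ with $\la b,Z\ra\ne0$. By \eqref{multiple}, every vector of $\K_p\cap b^\perp$ is Euclidean, hence zero. So $\dim\K=1$. Proposition~\ref{pr:m2} gives $m=1$, and Proposition~\ref{pr:m1} gives (3).
\end{proof}

\end{document}
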